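\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\fL}{\mathfrak L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Minimal partitions and Courant-sharp eigenfunctions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $-\dv(A\nabla)+V$ on an arbitrary bounded domain of $\R^d$. We prove that a nodal partition is spectrally minimal, or even locally minimal, exactly when its eigenfunction is Courant-sharp. Here $A$ may be measurable if $d=2$ and is locally Lipschitz if $d\ge3$. For locally Lipschitz $A$, every minimal partition comes from a Courant-sharp eigensection of a flat line bundle. For $d\ge3$ the Lipschitz condition cannot be replaced by any H\"older condition. The counterexamples also show that Courant's nodal theorem fails for H\"older coefficients, and that Alessandrini's bound $2(k-1)$ is attained for every $k\ge2$.
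\end{abstract}

\tableofcontents

\section{Introduction and main results}

Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT} determined, for planar Schr\"odinger operators, which eigenfunctions have nodal domains forming a spectral minimal partition. Our aim is to find the range of dimensions, domains and coefficients in which their answer is valid.

\subsection{Definitions and notations}

Let $H=-\dv(A\nabla)+V$ be the operator with form domain $H^1_0(\Om)$. The following is assumed throughout.

\begin{assumption}\label{ass}
$\Om\subset\R^d$, $d\ge2$, is open, bounded and connected. The matrix $A$ is real, symmetric, bounded, measurable and uniformly elliptic, and $V\in L^\infty(\Om)$ is real.
\end{assumption}

Nothing is required of $\partial\Om$. The next assumption is made only where it is mentioned.

\begin{assumption}\label{lip}
$A$ is locally Lipschitz in $\Om$.
\end{assumption}

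Write $\la_1<\la_2\le\cdots$ for the eigenvalues of $H$. The nodal domains of a real eigenfunction $u$ are the components of $\{u\ne0\}$, and $\mu(u)$ is their number. An eigenfunction for $\la_k$ with $\mu(u)=k$ is \textbf{Courant-sharp}. Let $L_k$ be the least eigenvalue having an eigenfunction with $\mu(u)=k$, or $+\infty$ if there is none.

\begin{definition}
A \textbf{$k$-partition} is a family $\mathcal D=(D_1,\dots,D_k)$ of disjoint, nonempty, connected open subsets of $\Om$, called cells. With $\la(D)$ the lowest Dirichlet eigenvalue in $D$, put
\[
\Lambda(\mathcal D)=\max_i\la(D_i),\qquad \fL_k=\inf_{\mathcal D}\Lambda(\mathcal D).
\]
The partition is \textbf{minimal} if $\Lambda(\mathcal D)=\fL_k$. It is \textbf{locally minimal} if there are compact sets $K_i\subset D_i$ such that $\Lambda(\mathcal D')\ge\Lambda(\mathcal D)$ for every $k$-partition with $D_i'\supset K_i$ for all $i$.
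\end{definition}

One always has $\la_k\le\fL_k\le L_k$. A set is \textbf{polar} if its $H^1$-capacity is zero.

\subsection{Main results}

Theorem 1.17 of \cite{HHT} states that either equality in $\la_k\le\fL_k\le L_k$ forces the other, when $d=2$, $A=I$, and $\Om$ is piecewise $C^{1,\alpha}$ with the interior cone property. The same authors treated $d=3$ in \cite{HHT3}, for regular data. In arbitrary dimension, generic nodal partitions, which are smooth and have no singular points, are covered by the Morse index formula of Berkolaiko, Kuchment and Smilansky \cite{BKS}; see also \cite{BCCM}. Berkolaiko, Canzani, Cox, Kuchment and Marzuola \cite{BCCKM} extended that formula to partitions with corners on surfaces, and deduced that locally minimal bipartite partitions are minimal. Our first theorem needs no hypothesis on the dimension, the boundary or the nodal set.

\begin{theorem}\label{main}
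Suppose that $d=2$ or that Assumption \ref{lip} holds.
\begin{itemize}
\item[(a)] For an eigenfunction $u$, the following are equivalent: $u$ is Courant-sharp; its nodal partition is minimal; its nodal partition is locally minimal.
\item[(b)] Each of the equalities $\fL_k=L_k$ and $\fL_k=\la_k$ implies $\la_k=\fL_k=L_k$.
\end{itemize}
\end{theorem}

For the Laplacian, Pleijel's theorem in the form of \cite{BG} then shows that $\fL_k=L_k$ for only finitely many $k$, on every bounded domain of $\R^d$. For a ball with $d\ge3$, this happens only for $k=1,2$, by \cite{HPS}.

So most minimal partitions are not nodal. In the plane they are described by Aharonov--Bohm operators \cite{HH}, or by the partition Laplacian \cite{BCCKM}. To obtain such a description in all dimensions, let $S\subset\Om$ be relatively closed and polar. Let $\mathcal L$ be a flat real line bundle over $\Om\setminus S$, with transition functions $\pm1$. The quadratic form of $H$ makes sense on smooth compactly supported sections. Its closure has a domain $H^1_0(\mathcal L)$ and defines an operator with eigenvalues $\la_j(\mathcal L)$.

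\begin{theorem}\label{bundle}
Under Assumption \ref{lip}, minimal $k$-partitions exist for all $k\ge2$. Each of them has the following properties, after polar sets are added to its cells.
\begin{itemize}
\item[(a)] All the $\la(D_i)$ equal $\fL_k$. The set $Z=\Om\setminus\bigcup D_i$ is the union of a $C^{1}$ hypersurface and a relatively closed set $S$ of $\sigma$-finite $\mathcal H^{d-2}$ measure. In particular, $S$ is polar.
\item[(b)] There is a flat real line bundle $\mathcal L$ over $\Om\setminus S$ such that
\[
\la_{k-1}(\mathcal L)<\la_k(\mathcal L)=\fL_k ,
\]
and the $D_i$ are the nodal domains of an eigensection for $\la_k(\mathcal L)$.
\item[(c)] The partition is the nodal partition of an eigenfunction of $H$ if and only if it is bipartite, that is, the cells can be given signs which change across $Z\setminus S$.
\end{itemize}
\end{theorem}

For the Laplacian, regularity of optimal partitions up to a set of dimension $d-2$ goes back to \cite{CL,TT,HHT3}. Alper \cite{Alp} proved local finiteness of $\mathcal H^{d-2}$ on the singular set for minimizers of the sum of the eigenvalues. For singular sets of solutions, see Han \cite{Han}. We give a full proof of (a), since these results do not cover all the partitions and operators considered here.

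The last theorem shows that Theorem \ref{main} is optimal in the H\"older scale.

\begin{theorem}\label{counter}
Let $d\ge3$ and let $\Om$ be any bounded domain. Each of the following occurs for some $V\in C^\infty(\R^d)$ and some uniformly elliptic $A\in\bigcap_{\alpha<1}C^{0,\alpha}(\R^d)$:
\begin{itemize}
\item[(a)] $\la_6<\fL_6=L_6$;
\item[(b)] $\la_3=\fL_3<L_3$;
\item[(c)] for any prescribed $k\ge2$, an eigenfunction for $\la_k$ has $2(k-1)$ nodal domains.
\end{itemize}
\end{theorem}

Alessandrini \cite[Theorem 4.5]{Al} proved that, for H\"older coefficients, a $k$-th eigenfunction has at most $2(k-1)$ nodal domains. He asked in \cite[Problem 6.1]{Al2} under which conditions, short of unique continuation, Courant's bound $k$ survives. By (c), no H\"older condition suffices, and his bound is exact. We do not decide what happens for moduli of continuity between the H\"older and the Lipschitz ones.

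\subsection{Organization of the paper}

Section \ref{sprel} collects standard facts. Section \ref{sext} derives the extremality conditions, and Section \ref{sreg} deduces that the singular set is polar. Theorems \ref{main} and \ref{bundle} are proved in Section \ref{ssharp}, by a perturbation argument which uses no smoothness of the interfaces. Section \ref{sex} contains the counterexamples. A covering lemma is proved in the appendix.

\section{Preliminaries: ground states and polar sets}\label{sprel}

Given a level $\la\in\R$, we write
\[
q(v,w)=\int_\Om A\nabla v\cdot\nabla w+(V-\la)vw,\qquad q(v)=q(v,v).
\]
Solutions and subsolutions are weak ones for $H-\la$, and $\|\cdot\|$ is the $L^2$ norm. We use the following classical facts (see \cite[Chapter 8]{GT}, \cite[Chapters 1, 2, 4]{HKM} and \cite{Al}).

\begin{itemize}
\item[(F1)] Solutions are continuous, and are locally $C^{1,\alpha}$ under Assumption \ref{lip}. A nonnegative solution on a connected open set is positive or identically zero. The supremum of a nonnegative subsolution on a ball is controlled by its $L^2$ mean on the double ball.
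\item[(F2)] If $v\in H^1_0(\Om)$ is continuous in $\Om$ and $D$ is a union of components of $\{v\neq0\}$, then $v1_D\in H^1_0(D)$. If $D$ is connected and $v\in H^1_0(D)$ is a positive solution in $D$, then $\la(D)=\la$ and $v$ spans the first eigenspace.
\item[(F3)] $\la(D)\to\infty$ as $|D|\to0$. In particular $\mu(u)<\infty$ for every eigenfunction.
\item[(F4)] Sets of $\sigma$-finite $\mathcal H^{d-2}$ measure are polar. If $S\subset\Om$ is relatively closed and polar, then $\Om\setminus S$ is connected and $H^1_0(\Om\setminus S)=H^1_0(\Om)$. A function of $H^1(\R^d)$ lies in $H^1_0(D)$ if and only if its quasi-continuous representative vanishes outside $D$, up to a polar set.
\end{itemize}

A family $W=(w_1,\dots,w_k)$ in $H^1_0(\Om)$ is \textbf{segregated} if $w_i\ge0$ and $w_iw_j=0$ for $i\neq j$. Let $\fL_k^*$ be the infimum of the largest Rayleigh quotient of the $w_i$, over segregated families with no zero component. It is attained, by Rellich's theorem. The minimax principle and (F2) give
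\begin{equation}\label{chain}
\la_k\le\fL_k^*\le\fL_k\le L_k .
\end{equation}

\begin{lemma}\label{sub}
Let $v,\varphi\in H^1_0(\Om)$ be nonnegative, with $q(v)=0$ and $q((v-t\varphi)^+)\ge-Ct^2$ for $t>0$. Then $q(v,\varphi)\le0$.
\end{lemma}

\begin{proof}
Since $(v-t\varphi)^-\le t\varphi$, we also have $q((v-t\varphi)^-)\ge-C't^2$. Adding gives $-2tq(v,\varphi)+t^2q(\varphi)\ge-(C+C')t^2$.
\end{proof}

\section{Extremality conditions in $d$ dimensions}\label{sext}

Let $k\ge2$. For $U=(u_1,\dots,u_k)$ put $\hat u_i=u_i-\sum_{j\ne i}u_j$.

\begin{definition}
A segregated family $U\not\equiv0$ is \textbf{balanced} at level $\la$ if
\begin{equation}\label{bal}
q(\hat u_i,\varphi)\ge0\qquad\text{for all $i$ and all }0\le\varphi\in H^1_0(\Om).
\end{equation}
Some components may vanish identically.
\end{definition}

These are the inequalities of Conti, Terracini and Verzini \cite{CTV}. For $A=I$, part (b) below is \cite[Theorem 3.4]{HHT}, and our proof is a variant of the penalization used there.

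\begin{proposition}\label{balanced}
(a) If $u$ is an eigenfunction for $\la$ with nodal domains $D_1,\dots,D_k$, then $(|u|1_{D_i})_i$ is balanced at level $\la$.

(b) If $(\phi_i)$ realizes $\fL_k^*$, then $(a_i\phi_i)$ is balanced at level $\fL_k^*$ for some $a_i\ge0$.
\end{proposition}

\begin{proof}
(a) Each $u_j=|u|1_{D_j}$ is a subsolution in $\Om$, by (F2) and Lemma \ref{sub}. Moreover $\hat u_i=\pm u-2\sum u_j$, where the sum is over those $j\neq i$ for which $u$ has the same sign in $D_j$ as in $D_i$. This gives \eqref{bal}.

(b) Take $\la=\fL_k^*$, $\|\phi_i\|=1$ and $R(w)=q(w)/\|w\|^2$. For $\eps>0$, minimize
\[
J(W)=\eps^2\log\sum_ie^{R(w_i)/\eps^2}+\eps\sum_iR(w_i)+P(W),\qquad
P(W)=\sum_i\Big\|\frac{w_i}{\|w_i\|}-\phi_i\Big\|^2 ,
\]
over segregated families with no zero component. The direct method gives a minimizer $W$ with $\|w_i\|=1$. Write $R_i=R(w_i)$ and $P=P(W)$. By the definition of $\fL_k^*$ we have $\max R_i\ge0$. Comparison with $(\phi_i)$ gives
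\[
\max_iR_i+P\le\eps^2\log k+\eps\sum_i\big(R(\phi_i)-R_i\big).
\]
The right side is at most $C\eps$. So, as $\eps\to0$, $w_i\to\phi_i$ in $L^2$ and weakly in $H^1_0$. By lower semicontinuity of $R$, the same inequality now yields $P=o(\eps)$.

Put
\[
c_i=\frac{\partial J}{\partial R_i}=\eps+\frac{e^{R_i/\eps^2}}{\sum_je^{R_j/\eps^2}},\qquad u_i=\sqrt{c_i}\,w_i .
\]
Then $U$ also minimizes $J$, and $\sum c_i=1+k\eps$. We have $\sqrt{c_i}R_i\to0$, because $-C\le R_i\le C\eps$ and $c_i\le\eps+\min(1,e^{R_i/\eps^2})$.

Fix $\eps$, $i$ and $\varphi\ge0$. For small $t>0$ consider the segregated family
\[
v_i=(\hat u_i+t\varphi)^+,\qquad v_j=(u_j-t\varphi)^+\quad(j\ne i).
\]
It satisfies $|v_j-u_j|\le t\varphi$ for all $j$, and $\hat v_i=\hat u_i+t\varphi$. Hence the numbers $\Delta_j=q(v_j)-q(u_j)$ satisfy
\begin{equation}\label{sumD}
\sum_j\Delta_j=2t\,q(\hat u_i,\varphi)+O(t^2).
\end{equation}
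Let $j\neq i$. Truncation decreases the gradient term, so $\Delta_j\le Ct$. Replacing only $u_j$ by $v_j$ cannot decrease $J$, and $\partial J/\partial R_j\ge\eps$, so $\Delta_j\ge-Ct$. By \eqref{sumD}, also $\Delta_i=O(t)$.

We may therefore expand $J$ to first order. Since $\|u_j\|^2=c_j\ge\eps$,
\[
0\le J(v_1,\dots,v_k)-J(U)\le\sum_j\Delta_j+Ct\|\varphi\|\Big(\sum_j\sqrt{c_j}\,|R_j|+\sqrt{P/\eps}\Big)+O(t^2),
\]
where now $C$ depends only on $k$. Letting $t\to0$ gives $q(\hat u_i,\varphi)\ge-o(1)\|\varphi\|$ as $\eps\to0$. Pass to a subsequence along which $\sqrt{c_i}\to a_i$. Then $\sum a_i^2=1$, and \eqref{bal} holds in the limit.
\end{proof}

\begin{lemma}\label{variations}
Let $U$ be balanced.
\begin{itemize}
\item[(a)] On an open set where all components except $u_i,u_j$ vanish, $u_i-u_j$ is a solution.
\item[(b)] Each $u_i$ is a subsolution, and $q(u_i,\eta u_i)=0$ for all Lipschitz $\eta$.
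\item[(c)] Under Assumption \ref{lip}, every Lipschitz vector field $X$ with compact support in $\Om$ satisfies
\[
\sum_i\int\big((\dv X)A+\partial_XA\big)\nabla u_i\cdot\nabla u_i-2A\nabla u_i\cdot(DX)^T\nabla u_i-2(V-\la)u_i\,\partial_Xu_i=0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{bal} for $i$ and for $j$. Testing \eqref{bal} with $u_i$ and with $u_j$ shows that all $q(u_i)$ vanish.

Let $W$ be segregated and put $z_i=w_i-u_i$. Expanding,
\[
\sum_iq(w_i)=2\sum_iq(\hat u_i,w_i)+\Big[\sum_iq(z_i)-\sum_{i\ne j}q(z_i,z_j)\Big].
\]
At almost every point at most two gradients, say $\nabla z_i$ and $\nabla z_j$, are nonzero. The gradient terms in the bracket then add up to $A\nabla(z_i-z_j)\cdot\nabla(z_i-z_j)\ge0$. Thus
\begin{equation}\label{almost}
\sum_iq(w_i)\ge-C\|W-U\|^2 .
\end{equation}
Replacing $u_i$ by $(u_i-t\varphi)^+$ or by $(1+t\eta)u_i$ gives (b), with the help of Lemma \ref{sub}.

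For smooth $X$ take $W=U\circ(\mathrm{id}+tX)^{-1}$. Then $(W-U)/t\to-\partial_XU$ in $L^2$. By \eqref{almost}, the derivative of $\sum q(w_i)$ at $t=0$ vanishes. We compute it by changing variables in the gradient term only, using Rademacher's theorem and dominated convergence. This is (c). Lipschitz fields follow by mollification.
\end{proof}

\section{Further results for Lipschitz coefficients}\label{sreg}

In this section Assumption \ref{lip} holds and $U$ is balanced. We prove:

\begin{theorem}\label{structure}
$U$ is continuous in $\Om$, and $Z=\{U=0\}$ has measure zero. There is a relatively closed set $S\subset Z$ of $\sigma$-finite $\mathcal H^{d-2}$ measure with the following property. Near each point of $Z\setminus S$ only two components $u_i,u_j$ are nonzero, and $u_i-u_j$ is a solution with nonvanishing gradient.
\end{theorem}

\subsection{The frequency}

We use Almgren's frequency, adapted to variable coefficients as by Garofalo and Lin \cite{GL}. All constants are uniform for centres $x$ in a fixed compact set $K\subset\Om$.

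Work in the coordinates $z$ given by $y=x+A(x)^{1/2}z$, keeping the names of the transformed coefficients. Then $A(0)=I$. Put $B_r=\{|z|<r\}$ and
\[
\sigma=\frac{Az\cdot z}{|z|^2},\qquad Y=\frac{Az}{\sigma},\qquad\text{so that}\quad Y\cdot z=|z|^2,\quad DY=I+O(|z|).
\]
Define
\begin{gather*}
h(r)=\int_{\partial B_r}\sigma|U|^2,\qquad E(r)=\sum_i\int_{B_r}A\nabla u_i\cdot\nabla u_i,\qquad F(r)=E(r)+\int_{B_r}(V-\la)|U|^2,\\
N(r)=N(x,r)=\frac{rF(r)}{h(r)},\qquad \delta(r)=\frac1{h(r)}\int_{\partial B_r}\sigma\,|\partial_YU-N(r)U|^2 .
\end{gather*}

\begin{lemma}
There is $r_0>0$ such that $h>0$ and $N\ge-Cr^2\ge-\frac12$ on $(0,r_0]$, and almost everywhere on this interval
\begin{equation}\label{freq}
N'=\frac{2\delta}{r}+O(N+1),\qquad \Big(\log\frac h{r^{d-1}}\Big)'=\frac{2N}r+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{variations}(b) with a radial $\eta$, and (c) with $X=\eta Y$, and let $\eta\to1_{B_r}$. For almost every $r$ this gives
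\[
F=\frac1r\int_{\partial B_r}\sigma\,U\cdot\partial_YU,\qquad
E'=\frac{d-2}rE+\frac2{r^2}\int_{\partial B_r}\sigma|\partial_YU|^2+O\Big(E+\int_{B_r}|U|^2\Big).
\]
Differentiating $rh=\int_{B_r}\dv(|U|^2Az)$ gives $h'=(d-1)h/r+2F+O(h)$. Poincar\'e's inequality $\int_{B_r}|U|^2\le C(rh+r^2E)$ gives $F\ge E/2-Crh$ for small $r$. Hence
\[
F'=\frac{d-2}rF+\frac2{r^2}\int_{\partial B_r}\sigma|\partial_YU|^2+O(F+h/r).
\]
These formulas yield the lower bound for $N$ and \eqref{freq} wherever $h>0$.

On an interval where $h>0$, the function $e^{Cr}(N+1)$ is positive and nondecreasing. By the second formula in \eqref{freq}, $h$ cannot tend to zero at an endpoint other than $r=0$. So either $h>0$ on $(0,r_0]$, or $U=0$ in $B_{r_0}$. Since $r_0$ is locally uniform, the set of points near which $U$ vanishes is open and closed. It is therefore empty.
\end{proof}

The function $x\mapsto N(x,r)$ is continuous. Since $e^{Cr}(N+1)$ is nondecreasing, $N$ is bounded on $K\times(0,r_0]$, and $\gamma(x)=N(x,0+)\ge0$ exists. From \eqref{freq} we get, for some $\beta\ge2$ and all $s\le r\le r_0$,
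\begin{gather}
\int_0^{r_0}\delta(r)\frac{dr}r+\int_0^{r_0}|N'(r)|\,dr\le C,\qquad h(s)\le C\Big(\frac sr\Big)^{d-1}h(r),\label{pinch}\\
\int_{B_r}|U|^2\le C\Big(\frac rs\Big)^\beta\int_{B_s}|U|^2,\qquad r^2\int_{B_r}|\nabla U|^2\le Crh(r)\le C'\int_{B_r}|U|^2.\label{doubling}
\end{gather}

\subsection{Points of frequency zero and one}

Let $U_{x,r}$ be the function $z\mapsto U(x+rA(x)^{1/2}z)$, normalized in $L^2(B_1)$.

\begin{lemma}\label{blow}
Suppose $x_n\to x\in\Om$, $\gamma(x_n)\ge\gamma(x)=\gamma$ and $r_n\to0$. A subsequence of $U_{x_n,r_n}$ converges in $L^2_{\rm loc}(\R^d)$, and weakly in $H^1_{\rm loc}$, to a nonzero family $G$ with nonnegative components and $g_ig_j=0$ for $i\neq j$. The family $G$ is homogeneous of degree $\gamma$, each $g_i$ is subharmonic, and each $\hat g_i$ is superharmonic. One of the following holds:
\begin{itemize}
\item[(i)] $\gamma=0$, and $G$ has one nonzero component, which is constant;
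\item[(ii)] $\gamma=1$, and $G$ has two nonzero components $\ell^+,\ell^-$, with $\ell$ linear;
\item[(iii)] $\gamma>1$.
\end{itemize}
\end{lemma}

\begin{proof}
Compactness follows from \eqref{doubling}, and the differential inequalities pass to the limit. Monotonicity, continuity in $x$ and the hypothesis on $\gamma(x_n)$ give $N(x_n,\rho r_n)\to\gamma$, locally uniformly in $\rho>0$. By \eqref{freq}, $\int_{ar_n}^{br_n}\delta\,dr/r\to0$ for $0<a<b$. Hence $z\cdot\nabla G=\gamma G$.

If only one component is nonzero, it is harmonic and nonnegative in $\R^d$, so (i) holds. Otherwise let $g_1,g_2\ne0$. Subharmonicity gives, on the unit sphere,
\[
\int|\nabla_{\mathbb S^{d-1}} g_i|^2\le\gamma(\gamma+d-2)\int g_i^2 .
\]
The same bound holds for $g_1-cg_2$, where $c>0$ is chosen to make the mean zero. The first positive eigenvalue of the sphere is $d-1$, so $\gamma\ge1$. If $\gamma=1$, then $g_1-cg_2$ is linear and the other components vanish. Then $g_1-g_2$ is harmonic, so $c=1$.
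\end{proof}

We now prove Theorem \ref{structure}, except for the size of $S$, with $Z=\{\gamma\ge1\}$ and $S=\{\gamma>1\}$.

\emph{Suppose $\gamma(x)=0$.} By Lemma \ref{blow}, for all $y$ near $x$ and all small $r$, $U_{y,r}$ is close in $L^2(B_1)$ to one of the $k$ profiles in (i). By continuity in $(y,r)$, the index $i$ of this profile does not vary. Letting $r\to0$ at Lebesgue points shows that $u_j=0$ near $x$ for $j\ne i$. So $u_i$ is a continuous positive solution near $x$.

\emph{Suppose $x\in Z$.} Then $N(x,r)\ge1-Cr$, so $h(r)\le Cr^{d+1}$. By (F1), $|U|\le Cr$ almost everywhere in $B_r$. Thus $U$ has a continuous representative, and its zero set is $Z$. At a density point $x$ of $Z$, the functions $U_{x,r}$ would tend to zero locally in measure, contrary to Lemma \ref{blow}. Hence $|Z|=0$.

\emph{Suppose $\gamma(x)=1$.} The normalized profiles in (ii) form disjoint compact subsets of $L^2(B_1)$, one for each pair $\{i,j\}$. For $y\in Z$ near $x$ and small $r$, $U_{y,r}$ is as close as we wish to one of these sets. The pair does not depend on $r$, by continuity. By continuity in $y$ at one fixed radius, it does not depend on $y$ near $x$ either.

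Assume that $u_l(p)>0$ for some $l\ne i,j$ and some $p$ very close to $x$. Let $y$ be a point of $Z$ nearest to $p$, and let $\rho=|y-p|$. Then $u_i=u_j=0$ in the Euclidean ball $B(p,\rho)$. So, for a suitable fixed $C$, components $i$ and $j$ of $U_{y,C\rho}$ vanish on a ball of fixed radius inside $B_1$. This contradicts their closeness to $\ell^\pm$.

Therefore $u_i-u_j$ is a $C^{1,\alpha}$ solution near $x$. By \eqref{freq}, $h(r)=r^{d-1+2\gamma+o(1)}$ at every centre. Hence a zero of $u_i-u_j$ has $\gamma=1$ exactly when the gradient there is nonzero. This proves the assertion about the gradient and shows that $S$ is closed.

\subsection{The singular set}

A bound on the Hausdorff dimension would not imply that $S$ is polar. Following the idea of Naber and Valtorta \cite{NV}, used for partitions in \cite{Alp}, we control the distance from $S$ to planes of codimension two by the variation of the frequency. Lemma \ref{cover} then takes the place of their Reifenberg theorem.

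Choose $C_0\ge1$ so that every Euclidean ball $B(x,r)$ lies in the ball $B_{C_0r}$ of the coordinates centred at $x$. Put $r_1=\min(1,r_0/2C_0)$. For $x\in K$, $r\le r_1$ and $y\in\R^d$, define
\[
e_{x,r}(y)=\min_{c\in\R}\frac{\int_{B(x,r)}|(p-y)\cdot\nabla U(p)-cU(p)|^2\,dp}{\int_{B(x,r)}|U|^2},\qquad \omega(x,r)=e_{x,r}(x).
\]
Set $\omega(x,r)=1$ for $r>r_1$. By \eqref{doubling}, $\omega$ is bounded.

\emph{Step 1: summability.} Take $\rho=C_0r$ and $c=N(\rho)$. Since $Y=z+O(|z|^2)$, \eqref{pinch} and \eqref{doubling} give
\[
\omega(x,r)\le Cr^2+C\int_0^1s^{d-1}\big(\delta(s\rho)+|N(\rho)-N(s\rho)|^2\big)\,ds .
\]
The function $N$ is bounded, and \eqref{pinch} gives $\int_0^{r_0}|N(\rho)-N(s\rho)|\,d\rho/\rho\le C\log(1/s)$. Therefore
\begin{equation}\label{dini}
\int_0^1\omega(x,r)\frac{dr}r\le C\qquad(x\in K).
\end{equation}

\emph{Step 2: two nondegenerate directions.} The function $\xi\mapsto e_{x,r}(x+r\xi)$ is a nonnegative polynomial of degree at most two. Its quadratic part is
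\[
M_{x,r}(\xi)=\min_c\int_{B(x,r)}|r\,\xi\cdot\nabla U-cU|^2\Big/\int_{B(x,r)}|U|^2 .
\]
We claim that, for $x\in S$, the second largest eigenvalue of $M_{x,r}$ has a positive lower limit as $r\to0$.

Suppose not. The minimizing constants $c$ are bounded for $|\xi|=1$, by \eqref{doubling}. So some blow-up $G$ at $x$ satisfies $\xi\cdot\nabla G=c(\xi)G$ near the origin, for all $\xi$ in a hyperplane. The two sides have different degrees of homogeneity, so both vanish. After a rotation, $G$ depends only on $z_1$. On one of the two half-spaces it has exactly one nonzero component, equal to $a|z_1|^\gamma$. This component is harmonic there, which contradicts $\gamma>1$.

\emph{Step 3: approximating planes.} For integers $j\ge1/r_1$, let $S_j$ be the set of $x\in S\cap K$ at which this eigenvalue is at least $1/j$ for all $r\le1/j$. By Step 2 the sets $S_j$ cover $S\cap K$.

Let $x\in S_j$ and $r\le1/j$. The polynomial $e_{x,r}$ attains its minimum. Let $P_{x,r}$ be the $(d-2)$-plane through a minimum point, parallel to the $d-2$ lowest eigenvectors of $M_{x,r}$. Then
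\[
\dist(y,P_{x,r})^2\le jr^2e_{x,r}(y)\qquad(y\in\R^d).
\]
Let $y\in S_j$ and $L\ge1+|x-y|/r$, so that $B(x,r)\subset B(y,Lr)\subset B(x,2Lr)$. If $Lr\le r_1$, then \eqref{doubling} gives $e_{x,r}(y)\le CL^\beta\omega(y,Lr)$. If $Lr>r_1$, we use $\dist(y,P_{x,r})\le|y-x|+\dist(x,P_{x,r})\le C_jLr$. In both cases
\[
\dist(y,P_{x,r})^2\le C_jr^2L^\beta\omega(y,Lr).
\]
By \eqref{dini} and Lemma \ref{cover}, $\mathcal H^{d-2}(S_j)<\infty$. Theorem \ref{structure} is proved.

\section{Minimal partitions are Courant-sharp}\label{ssharp}

\subsection{Regular families and their line bundles}

In this subsection and the next, only Assumption \ref{ass} is used.

\begin{definition}
A continuous segregated family $U$, with $k\ge2$, is \textbf{regular} at level $\la$ if:
\begin{itemize}
\item[(R1)] the cells $D_i=\{u_i>0\}$ are nonempty and connected, and $Z=\Om\setminus\bigcup D_i$ has measure zero;
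\item[(R2)] there is a relatively closed polar set $S\subset Z$ such that $\Om\setminus S$ is a union of balls $B$, called charts, with the following property: for some $i\neq j$, the other components vanish in $B$ and $f_B=u_i-u_j$ is a solution in $B$.
\end{itemize}
\end{definition}

By (F1), a ball or an intersection of balls which lies in a chart and meets only one cell is contained in that cell. On a nonempty intersection of two charts, $f_B=\pm f_{B'}$ with a constant sign. The sign is unique because $|Z|=0$. These signs thus form a cocycle. They define a flat real line bundle $\mathcal L$ over $\Om\setminus S$, and the $f_B$ define a section $u$.

For $v\in H^1_0(\mathcal L)$ we have $|v|\in H^1_0(\Om)$. The Sobolev inequality and local compactness show that $H^1_0(\mathcal L)$ embeds compactly in $L^2$, so the spectrum is discrete.

Multiplication by $u/|u|$ embeds $H^1_0(D_i)$ in $H^1_0(\mathcal L)$. Hence $\tilde u_i=u1_{D_i}$ belongs to $H^1_0(\mathcal L)$ and satisfies $q(\tilde u_i)=0$. It follows that $u$ is an eigensection for $\la$, and that
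\begin{equation}\label{upper}
\la_k(\mathcal L)\le\la .
\end{equation}

\begin{lemma}\label{rigid}
If $q(\sum c_i\tilde u_i,v)=0$ for all $v\in C_c^\infty(\mathcal L)$, then $c_1=\dots=c_k$.
\end{lemma}

\begin{proof}
In a chart meeting $D_i$ and $D_j$, both $c_iu_i-c_ju_j$ and $u_i-u_j$ are solutions. So is $(c_i-c_j)u_i$, and (F1) forces $c_i=c_j$. The function equal to $c_i$ on $D_i$ therefore extends to a locally constant function on the connected set $\Om\setminus S$.
\end{proof}

\subsection{Lowering all the ground state energies at once}

Perturbations of the form $u+v$ appear in \cite{HHT}, and deformations avoiding the singular points appear in \cite{BCCKM}. Here an exact identity for the total energy, combined with Brouwer's theorem, makes a second variation formula unnecessary.

\begin{proposition}\label{lower}
Let $U$ be regular at level $\la$. If $(D_i)$ is locally minimal, then $\la_k(\mathcal L)=\la$.
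\end{proposition}

\begin{proof}
By \eqref{upper}, it is enough to assume $\la_k(\mathcal L)<\la$ and show that $(D_i)$, whose energy is $\la$, is not locally minimal.

\emph{Step 1: the perturbations.} Let $\R^k_0=\{\xi\in\R^k:\sum\xi_i=0\}$, with orthogonal projection $\Pi$. Define
\[
\ell:C_c^\infty(\mathcal L)\to\R^k_0,\qquad \ell(v)=\big(q(v,\tilde u_i)\big)_i .
\]
By Lemma \ref{rigid}, $\ell$ is onto. Let $T$ be a linear right inverse. By density, $q$ is negative definite on a $k$-dimensional subspace of $C_c^\infty(\mathcal L)$. As $\dim\R^k_0=k-1$, this subspace contains $v_0$ with $\ell(v_0)=0$ and $q(v_0)<0$. Choose $\eta>0$ such that
\begin{equation}\label{neg}
q(v_0+T\xi)<0\qquad(\xi\in\R^k_0,\ |\xi|\le\eta).
\end{equation}
The sections in the finite-dimensional space $\mathcal V=\R v_0+T\R^k_0$ are all supported in one compact set $K\subset\Om\setminus S$.

\emph{Step 2: splitting $u+v$.} Cover $K$ by finitely many balls $B_a$, each relatively compact in a chart $B_a^*$. For small $v\in\mathcal V$ define a segregated family $W$ by the following rules, in which components not mentioned are zero.
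\begin{itemize}
\item On $\Om\setminus K$, put $W=U$.
\item If $B^*_a$ meets two cells and $u=u_i-u_j$ in this chart, put $w_i=(u+v)^+$ and $w_j=(u+v)^-$ on $B_a$.
\item If $B_a^*\subset D_i$, put $w_i=|u+v|$ on $B_a$.
\end{itemize}
The rules agree on $B_a\setminus K$. They agree on $B_a\cap B_b$ if $B_a^*\cap B_b^*$ meets two cells, since the two charts then involve the same pair. Otherwise $B_a^*\cap B_b^*$ lies in one cell $D_i$. In that case $|v|<|u|$ on the compact set $\overline B_a\cap\overline B_b$ for small $v$, and both rules give $w_i=|u+v|$.

So the $w_i$ are well defined and continuous, belong to $H^1_0(\Om)$, and satisfy $|w_i-u_i|\le|v|$. The sections $\tilde w_i=(u+v)1_{\{w_i>0\}}$ add up to $u+v$. They depend continuously on $v$ in $H^1_0(\mathcal L)$, since taking the positive part is continuous in $H^1$.

Put $\Phi_i(v)=q(w_i)$. Because $u$ is an eigensection for $\la$,
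\[
\Phi_i(v)=q(u+v,\tilde w_i)=q(v,\tilde w_i).
\]
Hence $\Phi$ is continuous near $0\in\mathcal V$, and
\begin{equation}\label{key}
\Phi(v)=\ell(v)+o(\|v\|),\qquad \sum_i\Phi_i(v)=q(v,u+v)=q(v).
\end{equation}

\emph{Step 3: equalizing.} By \eqref{key}, the continuous maps
\[
\xi\longmapsto\xi-t^{-1}\Pi\,\Phi\big(t(v_0+T\xi)\big)
\]
tend to zero uniformly on the ball $|\xi|\le\eta$ of $\R^k_0$ as $t\to0^+$. For each small $t$, Brouwer's theorem gives a fixed point $\xi$. With $v=t(v_0+T\xi)$, all the $\Phi_i(v)$ are equal. By \eqref{neg} and \eqref{key},
\[
q(w_i)=q(v)/k<0\qquad(i=1,\dots,k).
\]

\emph{Step 4: the new partition.} Let $K_i\subset D_i$ be any compact sets. By (R1) and (F3) we may enlarge them so that they are connected and $\la(\Om\setminus\bigcup K_i)>\la$. For small $t$ we have $w_i>0$ on $K_i$. Let $D_i'$ be the component of $\{w_i>0\}$ containing $K_i$. The other components lie in $\Om\setminus\bigcup_jK_j$, so their contribution to $q(w_i)$ is nonnegative. Hence $q(w_i1_{D_i'})<0$, and $\la(D_i')<\la$ for every $i$.
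\end{proof}

\subsection{Proof of Theorem \ref{main}}

An eigenfunction with one nodal domain has no zeros and is a ground state, by (F1) and (F2). So we may assume $k\ge2$.

\begin{lemma}\label{nodalreg}
Suppose that $d=2$ or that Assumption \ref{lip} holds. If an eigenfunction $u$ has nodal domains $D_1,\dots,D_k$, then $(|u|1_{D_i})_i$ is regular.
\end{lemma}

\begin{proof}
Under Assumption \ref{lip}, use Proposition \ref{balanced}(a), Theorem \ref{structure} and (F4).

For $d=2$ we argue as in \cite{Al}. Each point has a neighbourhood carrying a positive solution $g$, and there $\dv(g^2A\nabla(u/g))=0$. By the Bers--Nirenberg representation (see \cite{AM,Al}), on a small disc $u/g=\operatorname{Re}(f\circ\chi)$, with $f$ holomorphic and $\chi$ a quasiconformal homeomorphism. Since $\Om$ is connected, $u$ vanishes on no open set. Since quasiconformal maps and their inverses preserve null sets, $\{u=0\}$ has measure zero. Apart from a closed discrete set $S$, every zero has a neighbourhood in which $\{u>0\}$ and $\{u<0\}$ are connected. This gives (R2).
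\end{proof}

\emph{Part (a).} Let $u$ have eigenvalue $\la$ and $k$ nodal domains. If $\la=\la_k$, the nodal partition is minimal by \eqref{chain}, and minimal partitions are locally minimal.

Suppose that the nodal partition is locally minimal. In every chart $f_B=\pm u$, so the bundle $\mathcal L$ is trivial. Since $S$ is polar, $H^1_0(\mathcal L)$ is identified with $H^1_0(\Om\setminus S)=H^1_0(\Om)$. Proposition \ref{lower} gives $\la=\la_k(\mathcal L)=\la_k$.

\emph{Part (b).} If $\fL_k=L_k$, apply (a) to an eigenfunction for $L_k$ with $k$ nodal domains.

Suppose that $\fL_k=\la_k$, and take $\la=\la_k$. Let $(\phi_i)$ be any segregated family of $k$ nonzero functions with $q(\phi_i)\le0$. Some nonzero combination $u=\sum c_i\phi_i$ is orthogonal to the first $k-1$ eigenfunctions. As $q(u)\le0$, it is an eigenfunction for $\la_k$.

Apply this to a family realizing $\fL_k^*$. The zero set of $u$ is null by Lemma \ref{nodalreg}, so no $c_i$ vanishes. On a nodal domain $D$, the function $1_{\{\phi_i>0\}}=c_i\phi_i/u$ belongs to $H^1_{\rm loc}(D)$, and is therefore constant. Thus each set $\{\phi_i>0\}$ is, up to a null set, a union of nodal domains, and $\mu(u)\ge k$. If $\mu(u)>k$, the same construction applied to $k$ of the nodal pieces would give an eigenfunction vanishing on an open set. Hence $\mu(u)=k$ and $L_k=\la_k$. \qed

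\subsection{Proof of Theorem \ref{bundle}}

Let $(\phi_i)$ realize $\fL_k^*$, and let $U=(a_i\phi_i)$ be given by Proposition \ref{balanced}(b). By Theorem \ref{structure}, $U\ne0$ almost everywhere. So all the $a_i$ are positive, and $\sum\phi_i>0$ almost everywhere.

The last conclusion holds for every minimizer, and this forces $D_i=\{u_i>0\}$ to be connected. Indeed, by (F2), restricting $\phi_i$ to one component of $D_i$ gives another minimizer. Thus $U$ is regular and $\la(D_i)=\fL_k^*$. In particular
\begin{equation}\label{relax}
\fL_k^*=\fL_k,
\end{equation}
and minimal partitions exist.

If $(D_i^0)$ is any minimal partition, take the $\phi_i$ to be its ground states. Then $D_i^0\subset D_i$, and $D_i\setminus D_i^0$ is polar by (F4). Part (a) now follows from Theorem \ref{structure}.

Proposition \ref{lower} gives $\la_k(\mathcal L)=\fL_k$. If also $\la_{k-1}(\mathcal L)=\fL_k$, a nonzero combination of $\tilde u_1,\dots,\tilde u_{k-1}$ orthogonal to the first $k-2$ eigensections would be an eigensection for $\fL_k$. This contradicts Lemma \ref{rigid}, and (b) is proved.

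If the partition is bipartite, the corresponding function $\sum\pm u_i\in H^1_0(\Om)$ is a solution in $\Om\setminus S$. By (F4) it is an eigenfunction of $H$. Conversely, by (F1) an eigenfunction changes sign near each of its zeros. This proves (c). \qed

\section{Example: the case of H\"older coefficients}\label{sex}

Here $d\ge3$ and $\la=0$. Put $C^{1-}=\bigcap_{\alpha<1}C^{0,\alpha}$. The idea is to construct a \emph{second} eigenfunction with compact support, and then to place several copies of it side by side.

\subsection{A compactly supported solution with two nodal domains}

Solutions violating unique continuation were constructed by Pli\'s \cite{Pl}, Miller \cite{Mi} and Mandache \cite{Ma}, and compactly supported eigenfunctions by Filonov \cite{Fi}. We use their device of passing to ever higher modes in alternating directions. We need a version whose nodal set can be read off, so we give the construction in full.

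We work on $\mathbb T^{d-1}\times(-2,2)$, where $\mathbb T=\R/2\pi\mathbb Z$, with coordinates $(x_1,\dots,x_{d-1},t)$. Let $G=\{|t|<1\}$. Primes denote $t$-derivatives.

Let $n_0\ge3$ be a large integer. For $|t|<1$ and integers $n\ge n_0$, put
\[
s(t)=n_0\exp\frac{t^2}{1-t^2},\qquad \kappa(t)=e^{(\log s(t))^2},\qquad \nu_n=\big\lceil e^{(\log n)^2}\big\rceil .
\]
Let $\theta_n=x_1$ for odd $n$ and $\theta_n=x_2$ for even $n$, and let $e_n$ be the corresponding unit vector. Fix a smooth odd function $\zeta$ equal to $1$ on $[\frac12,1]$. Fix a smooth $\chi:\R\to[0,1]$, supported in $[-\frac34,\frac34]$ and equal to $1$ exactly on $[-\frac12,\frac12]$. With $\chi_n(t)=\chi(s(t)-n)$, define
\begin{equation}\label{defu}
E(t)=\exp\Big(-\int_0^t\zeta\kappa\Big),\qquad u=E\sum_{n\ge n_0}\chi_n\cos(\nu_n\theta_n)\quad\text{in }G,
\end{equation}
and $u=0$ outside $G$.

\begin{lemma}\label{miller}
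The function $u$ is smooth. For large $n_0$ it solves $-\dv(A_0\nabla u)+V_0u=0$, where $V_0$ is smooth, $A_0\in C^{1-}$ is symmetric, $|A_0-I|\le\frac12$, and $A_0=I$, $V_0=0$ outside $G$.
\end{lemma}

\begin{proof}
Since $(1-t^2)^{-1}\le\log s$, we have, with constants independent of $n_0$,
\begin{equation}\label{der}
|s^{(j)}|\le C_js\log^{2j}s,\qquad|\kappa^{(j)}|\le C_j\kappa\log^{3j}s,\qquad \frac{\kappa}{\nu_n}=1+O\Big(\frac{\log n}n\Big)\ \text{ if }|s-n|\le1 .
\end{equation}
Each derivative of $u$ is thus $O(E\kappa^j)$ for some $j$. As $t\to1$ we have $\kappa'/\kappa=o(\kappa)$, and $\int_0^1\kappa=\infty$. Hence $E\kappa^j\to0$ for every $j$. Since $u$ is even in $t$, it is smooth.

\emph{The diagonal part.} Put $p=\kappa^2-(\zeta\kappa)'$ and $V_0=(\zeta^2-1)\kappa^2$. Then $E''=(p+V_0)E$, and $V_0$ is supported in $|t|\le\frac12$. Take $\tilde\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac34,\frac34]$, and set
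\[
a=I+\sum_{n\ge n_0}a_n\,e_n\otimes e_n,\qquad a_n=\tilde\chi(s-n)\big(p/\nu_n^2-1\big).
\]
On the support of $\chi_n$ we have $ae_n=p\nu_n^{-2}e_n$. Therefore
\[
\dv(a\nabla u)-V_0u=E\sum_n\rho_n\cos(\nu_n\theta_n),\qquad \rho_n=\chi_n''-2\zeta\kappa\chi_n' .
\]

\emph{The corrector.} On the support of $\rho_n$ we have $\frac12\le|s-n|\le\frac34$. There
\[
u=E(\cos X+\chi_n\cos Y),\qquad X=\nu_m\theta_m,\quad Y=\nu_n\theta_n,
\]
where $m=n\pm1$ according to the sign of $s-n$. Let $M_n$ act in the plane with basis $(e_m,e_n)$ by
\[
M_n=\begin{pmatrix}\dfrac{2\chi_n\sin^2Y-\cos X\cos Y}{\nu_m^2}&-\dfrac{2\sin X\sin Y}{\nu_m\nu_n}\\[3mm]-\dfrac{2\sin X\sin Y}{\nu_m\nu_n}&0\end{pmatrix},
\]
and by zero in the other directions. Then
\[
M_n\nabla u=E\Big(\frac{\sin X\cos X\cos Y}{\nu_m}\,e_m+\frac{2\sin^2X\sin Y}{\nu_n}\,e_n\Big),
\]
so $\dv(\rho_nM_n\nabla u)=E\rho_n\cos Y$. Thus the equation holds in $G$ with
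\[
A_0=a-\sum_n\rho_nM_n .
\]

\emph{The estimates.} From \eqref{der},
\[
|a_n|\le C\frac{\log n}n,\qquad|a_n'|\le C\log^3n,\qquad|\rho_nM_n|\le C\frac{n^2}{\nu_n},\qquad|\nabla(\rho_nM_n)|\le Cn^2 .
\]
So $|A_0-I|\le\frac12$ for large $n_0$. By interpolation, for each $\alpha<1$ the $C^{0,\alpha}$ norms of $a_n$ and $\rho_nM_n$ are bounded in $n$. These terms have compact supports in $G$ with bounded overlap, so $A_0\in C^{1-}$. Finally, $A_0\nabla u$ is continuous and vanishes on $\partial G$, so the equation holds weakly across $\partial G$.
\end{proof}

\begin{lemma}\label{topology}
The sets $D_\pm=\{\pm u>0\}$ are connected. If $v\in H^1_0(G)$ and $\nabla v\wedge\nabla u=0$ almost everywhere, then $v\in H^1_0(D_+\cup D_-)$.
\end{lemma}

\begin{proof}
Consider a slab $n\le s\le n+1$, on one side of $t=0$. There
\[
u/E=\chi_n\cos X+\chi_{n+1}\cos Y,\qquad X=\nu_n\theta_n,\quad Y=\nu_{n+1}\theta_{n+1},
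\]
and $\max(\chi_n,\chi_{n+1})=1$. For $b\in\{-1,0,1\}$ let $\Gamma_b$ be the subset of the slab where $\cos X=\cos Y=b$. Each component of $\Gamma_b$ runs through the whole slab. On the face $s=n$ we have $u/E=\cos X$, and $\{\cos X=b\}$ joins the components with the same $\theta_n$. On the face $s=n+1$, the set $\{\cos Y=b\}$ joins those with the same $\theta_{n+1}$. So $\Gamma_b$, together with these subsets of the two faces, is connected.

Any point of $D_+$ in the slab can be moved to $\Gamma_1$, at fixed $t$, while $\cos X$ and $\cos Y$ increase. Since consecutive slabs share a face, $D_+$ is connected. The same holds for $D_-$.

Let $\Sigma$ be the set of zeros of $u$ with $s=n+\frac12$ and $\sin X=\sin Y=0$, taken over all slabs. It has codimension three, so it is polar. Let $Z'=(G\cap\{u=0\})\setminus\Sigma$. In a slice with $s\ne n+\frac12$, one of the two coefficients is less than one, and the nodal set is a union of graphs, each meeting $\Gamma_0$. In the slice $s=n+\frac12$, the nodal set is $X\pm Y\in\pi+2\pi\mathbb Z$, and each of its segments between crossings meets $\Gamma_0$. In both cases $\nabla u\ne0$ on $Z'$. Hence $Z'$ is a connected smooth hypersurface.

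Near a point of $Z'$, take $u$ as one of the coordinates. The hypothesis says that $v$ is an $H^1$ function of this coordinate alone. So $v$ is continuous near $Z'$ and equals a constant $c$ on $Z'$.

To see that $c=0$, let $G_n=\{t>0,\ |s-n|<\frac14\}$. By \eqref{der}, $|G_n|\ge C^{-1}/(n\log^2n)$. In $G_n$ the set $Z'$ consists of parallel hypersurfaces at distance $\pi/\nu_n$. By Poincar\'e's inequality,
\[
\int_{G_n}|v-c|^2\le C\nu_n^{-2}\|\nabla v\|^2=o(|G_n|).
\]
Also $\int_{G_n}v^2=o(|G_n|)$, because $v(\cdot,t)\to0$ in $L^2(\mathbb T^{d-1})$ as $t\to1$. Thus $c=0$, and (F4) concludes the proof.
\end{proof}

\subsection{Making it a second eigenfunction}

We now increase the conductivity along the level sets of $u$. This leaves the equation for $u$ unchanged, and it removes all but one of the negative eigenvalues.

\begin{proposition}\label{block}
Let $B\subset\R^d$ be a ball. There is $u\in C_c^\infty(B)$ with two nodal domains and the following property. For all large $\tau$ there are a uniformly elliptic $A\in C^{1-}$ and a smooth $V$, equal to $I$ and $\tau$ near $\partial B$, such that:
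\begin{itemize}
\item[(i)] $-\dv(A\nabla u)+Vu=0$;
\item[(ii)] the first Dirichlet eigenvalue in $B$ is negative;
\item[(iii)] the Neumann eigenvalues in $B$ satisfy $\la_1^N<\la_2^N=0<\la_3^N$.
\end{itemize}
\end{proposition}

\begin{proof}
Embed $\mathbb T^{d-1}\times(-2,2)$ in a compact subset of $B$, as a tubular neighbourhood of an embedded torus. Transport $u$, $G$ and the quadratic form of Lemma \ref{miller}, including the Jacobian in the coefficients. Outside $\overline G$, interpolate the matrix smoothly to $I$. Call the resulting coefficients $A_1,V_1$.

Let $b\ge0$ be smooth, with zero set $\overline G$ and with $b=1$ near $\partial B$. Put
\[
A=A_1+\tau\big(|\nabla u|^2I-\nabla u\otimes\nabla u\big),\qquad V=V_1+\tau b .
\]
The added matrix annihilates $\nabla u$, and $bu=0$, so (i) holds. As $u$ changes sign, $0$ is neither the first Dirichlet nor the first Neumann eigenvalue. It remains to show that $\la_3^N>0$ for large $\tau$.

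The form on $H^1(B)$ is
\[
q_\tau(v)=q_0(v)+\tau\int_B|\nabla u\wedge\nabla v|^2+bv^2 .
\]
Suppose that $\la_3^N\le0$ along a sequence $\tau\to\infty$. Then there are normalized $v_\tau$, orthogonal to $u^+$ and $u^-$, with $q_\tau(v_\tau)\le0$. A subsequence converges weakly in $H^1(B)$ and strongly in $L^2(B)$. The limit $v$ is normalized and orthogonal to $u^\pm$, and satisfies
\[
q_0(v)\le0,\qquad bv=0,\qquad\nabla u\wedge\nabla v=0 .
\]
Since $\partial G$ is smooth, $v\in H^1_0(G)$. By Lemma \ref{topology}, $v\in H^1_0(D_+\cup D_-)$. By (F2), $q_0$ is nonnegative on this space and vanishes only on the span of $u^\pm$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

Take balls $B_1,\dots,B_m$ with disjoint closures in $\Om$. In them use the coefficients and the functions $u^{(1)},\dots,u^{(m)}$ of Proposition \ref{block}, with a common large $\tau$. Elsewhere put $A=I$ and $V=\tau$.

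By Neumann bracketing and (iii), $H$ has at most $m$ negative eigenvalues and at most $2m$ nonpositive ones. By (ii) it has at least $m$ negative eigenvalues, and its kernel contains the $u^{(j)}$. Hence
\[
\la_m<0=\la_{m+1}=\dots=\la_{2m}<\la_{2m+1},\qquad\ker H=\operatorname{span}\{u^{(1)},\dots,u^{(m)}\}.
\]

\emph{Part (c).} Take $m=k-1$. The eigenfunction $\sum u^{(j)}$ belongs to $\la_k$ and has $2(k-1)$ nodal domains.

\emph{Part (b).} Take $m=2$. Three of the four nodal domains of $u^{(1)}+u^{(2)}$ form a partition of energy $0$, so $\fL_3=\la_3=0$. Every nonzero element of the kernel has two or four nodal domains, so $L_3>0$.

\emph{Part (a).} Take $m=3$. Choose a further ball $B_0$, with closure in $\Om$ and disjoint from the other closures, and a smaller concentric ball $B'$. For the Dirichlet Laplacian in $B'$ we have $\la_2=\la_3$, so $\la_3$ has no Courant-sharp eigenfunction. By Theorem \ref{main} we can choose $c$ with
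\[
\la_3(-\Delta,B')<c<\fL_3(-\Delta,B').
\]
In $B_0$ put $A=I$ and $V=-c+(c+\tau)b_0$. Here $b_0\ge0$ is smooth, has zero set $\overline{B'}$, and equals $1$ near $\partial B_0$.

For large $\tau$, there are no three nonnegative functions in $H^1(B_0)$, with pairwise products zero, on each of which the form over $B_0$ is negative. Otherwise we could normalize them and let $\tau\to\infty$. The limit would be a segregated triple in $H^1_0(B')$ with Rayleigh quotients at most $c$, contrary to \eqref{relax}.

The form $q$ is negative definite on a three-dimensional subspace of $H^1_0(B')$, and on a line in each of $H^1_0(B_1)$, $H^1_0(B_2)$, $H^1_0(B_3)$. So $\la_6<0$. The eigenfunction $u^{(1)}+u^{(2)}+u^{(3)}$ shows that $L_6\le0$.

Suppose that some $6$-partition had negative energy. The integrand of $q$ is nonnegative outside the four balls. So each of the six ground states would have negative form over at least one ball. At most two of them can do so over $B_0$. At most one can do so over each of $B_1,B_2,B_3$, since $\la_2^N=0$ there. This accounts for only five. Hence $\fL_6\ge0$, and
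\[
\la_6<0=\fL_6=L_6 .\tag*{\qedsymbol}
\]

\begin{remark}
There are also examples with $V=0$. Start with $\Om$ a ball centred at $0$. Choose $c$ with $V+c\ge0$, and a positive solution $g$ of $(H+c)g=0$ in a larger ball. Then $g\in C^{1,\alpha}$ for all $\alpha<1$. Divide by $g$ and change variables by $\Psi(x)=(\int_0^{x_1}g^2\,dx_1,x_2,\dots,x_d)$, whose Jacobian is $g^2$. This transforms $H+c$ unitarily into an operator $-\dv(\tilde A\nabla)$ on $\Psi(\Om)$, with $\tilde A\in C^{1-}$. Nodal domains and partitions correspond under $\Psi$.
\end{remark}

\appendix
\section{A covering lemma}

The following estimate is of the kind obtained in \cite{NV} from Reifenberg-type theorems. The hypothesis needed here allows a short proof by entropy.

\begin{lemma}\label{cover}
Let $F\subset\R^d$ be bounded, let $0\le m<d$ be an integer, and let $0<r_1\le1$ and $\beta,C>0$. Let $\omega:F\times(0,\infty)\to[0,C]$ be measurable in its second variable, with $\int_0^1\omega(y,r)\,dr/r\le C$ for all $y\in F$. Suppose that for all $x\in F$ and $r\le r_1$ there is an affine $m$-plane $P_{x,r}$ such that
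\[
\dist(y,P_{x,r})^2\le Cr^2L^\beta\omega(y,Lr)\qquad\text{for all }y\in F,\ L\ge1+|x-y|/r .
\]
Then, for $\eps<r_1$, every $\eps$-separated subset of $F$ has at most $C'\eps^{-m}$ points. In particular $\mathcal H^m(F)<\infty$.
\end{lemma}

\begin{proof}
Let $X$ be uniformly distributed on an $\eps$-separated set $F'\subset F$ with $n$ points. Let $\Gamma$ be an independent standard Gaussian vector. The density $p$ of $Y=X+\sqrt t\,\Gamma$ solves $\partial_tp=\frac12\Delta p$. Put
\[
\mathcal I(t)=-\int p\log p-\frac d2\log t,\qquad J(t)=\int p\,|\nabla\log p|^2=-\int p\,\Delta\log p .
\]
Integration by parts gives the classical identities (see \cite{Vi})
\[
\mathcal I'=\frac J2-\frac d{2t},\qquad J'=-\int p\,|D^2\log p|^2 .
\]
Direct differentiation shows that
\[
\Sigma:=I+tD^2\log p(Y)=t^{-1}\operatorname{Cov}(X\mid Y)\ge0 .
\]
In terms of $g(t)=\mathbb E\tr\Sigma=d-tJ$, the two identities read
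\begin{equation}\label{ent}
t\mathcal I'=-g/2,\qquad tg'=\mathbb E\tr\Sigma^2-g .
\end{equation}
Let $b$ be the sum of the $d-m$ smallest eigenvalues of $\Sigma$. Applying $x^2\ge2x-1$ to the other eigenvalues gives $\tr\Sigma^2\ge2\tr\Sigma-2b-m$. Therefore
\begin{equation}\label{gineq}
g\le m+tg'+2\,\mathbb Eb .
\end{equation}

Write $t=r^2$. For any $m$-plane $P$ depending only on $Y$, we have $b\le r^{-2}\,\mathbb E[\dist(X,P)^2\mid Y]$. Take $P=P_{x,r}$, where $x$ is a point of $F'$ nearest to $Y$. Then $|x-X|\le2r|\Gamma|$. So the hypothesis applies with $L=1+2|\Gamma|$, which depends on neither $X$ nor $r$. We obtain
\[
\int_0^{r_1}\mathbb Eb\,\frac{dr}r\le C\,\mathbb E\Big[L^\beta\int_0^{Lr_1}\omega(X,\rho)\frac{d\rho}\rho\Big]\le C^2\,\mathbb E\big[L^\beta(1+\log L)\big]<\infty .
\]
Integrate \eqref{gineq} against $dt/t$ over $[\eps^2,r_1^2]$. Using \eqref{ent} and $0\le g(t)\le(\operatorname{diam}F)^2/t$, we get
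\[
\mathcal I(\eps^2)\le\mathcal I(r_1^2)+m\log(r_1/\eps)+C_1 .
\]
Gaussians maximize entropy for given variance, so $\mathcal I(r_1^2)\le C_2$. At $t=\eps^2$ the separation gives $p\le C_3n^{-1}\eps^{-d}$, and hence $\mathcal I(\eps^2)\ge\log n-\log C_3$. None of the constants depends on $\eps$ or $F'$. Thus $n\le C'\eps^{-m}$. Finally, the $\eps$-balls centred on a maximal $\eps$-separated set cover $F$.
\end{proof}

\end{document}
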